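\documentclass{amsart}
\usepackage{amssymb, amscd, amsthm}

\newtheoremstyle{thmparen}{}{}{\itshape}{}{\bfseries}{.}{5pt}
{\thmname{#1}\thmnumber{ (#2)}{\normalfont\thmnote{ (#3)}}}
\newtheorem{MainThm}{Theorem}
\renewcommand{\theMainThm}{\Alph{MainThm}}
\theoremstyle{thmparen}
\newtheorem*{GroConj}{Grothendieck's conjecture}
\numberwithin{equation}{section}
\newtheorem{Thm}[equation]{Theorem}
\newtheorem{Prop}[equation]{Proposition}
\newtheorem{Lem}[equation]{Lemma}
\theoremstyle{remark}
\newtheorem*{Notation}{Notation}

\newcommand{\Order}{\mathcal{O}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Gm}{\mathbf{G}_{m}}
\newcommand{\Ga}{\mathbf{G}_{a}}
\newcommand{\ur}{\mathrm{ur}}
\newcommand{\SD}{\mathrm{SD}}
\newcommand{\CDual}{\mathrm{CD}}
\newcommand{\alg}[1]{\mathbf{#1}}
\newcommand{\RG}{R\mathbf{\Gamma}}
\DeclareMathOperator{\Gal}{Gal}
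\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\Cor}{Cor}
\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\inv}{inv}
\DeclareMathOperator{\ev}{ev}

\title[Grothendieck's pairing by specialization]
{Grothendieck's pairing on N\'eron component groups: specialization to finite residue fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Suzuki proved that Grothendieck's pairing on N\'eron component groups is perfect
whenever the residue field is perfect. We give a short proof: a counterexample would
specialize to one with finite residue field, and there it would contradict local Tate duality.
The same specialization, combined with a d\'evissage along isogenies, proves \v{S}afarevi\v{c} duality.
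From these two statements we recover the whole of Suzuki's duality theorem for abelian varieties.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Main results}
Fix a complete discrete valuation field $K$ whose residue field $k$ is perfect of characteristic $p>0$.
Let $A$ and $A^{\vee}$ be dual abelian varieties over $K$, with N\'eron models
$\mathcal{A}$ and $\mathcal{A}^{\vee}$ over $\Order_{K}$.
Write $\Phi_{A}$ and $\Phi_{A^{\vee}}$ for the component groups of the special fibers.
The Poincar\'e biextension need not extend to the N\'eron models, and the obstruction is a pairing
\[
	\Phi_{A^{\vee}} \times \Phi_{A} \to \Q/\Z .
\]
It was defined in \cite[IX, \S 1]{Gro72}, where the following was proposed.

\begin{GroConj}
This pairing is perfect.
\end{GroConj}

The conjecture was verified in mixed characteristic by B\'egueri \cite{Beg81},
for finite $k$ by McCallum \cite{McC86}, and for semistable $A$ by Werner \cite{Wer97}.
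Further cases are in \cite{Bos97}, \cite{Ber01} and \cite{BL02}.
Suzuki \cite{Suz14} proved it in general. He made it part of a duality between complexes of sheaves,
obtained that duality for semistable $A$ from the work of Werner, B\'egueri,
Bester \cite{Bes78} and Bertapelle \cite{Ber03}, and concluded by Galois descent.
He later simplified the sheaf-theoretic formalism \cite{Suz19}.

We argue in the opposite order. We prove the conjecture first, by a direct reduction to finite residue fields,
and the duality afterwards. We use neither the semistable reduction theorem nor any of the results just listed.

To state the duality, call a $k$-algebra \emph{ind-rational} if it is a filtered union of finite products
of perfect fields over $k$. For such an algebra $k'$, put
\[
	\alg{O}(k') = W(k') \mathbin{\hat{\otimes}}_{W(k)} \Order_{K},
	\qquad
	\alg{K}(k') = \alg{O}(k') \otimes_{\Order_{K}} K .
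\]
In \cite[\S 2.3--2.4]{Suz13}, Suzuki constructs a complex $\RG(A)$ of \'etale sheaves on ind-rational algebras
whose cohomology at $k'$ is $R\Gamma(\alg{K}(k'), A)$.
He also constructs cup products and a trace $\RG(\Gm) = \alg{K}^{\times} \to \Z$ given by the valuation.
Following \cite{Suz14}, we sheafify these for the pro-\'etale topology and write
$C^{\SD} = R\,\alg{Hom}(C, \Z)$. The Poincar\'e biextension gives
\begin{equation} \label{eq:pairing}
	\RG(A^{\vee}) \otimes^{L} \RG(A) \to \RG(\Gm)[1] \to \Z[1],
\end{equation}
and hence a morphism $\vartheta \colon \RG(A) \to \RG(A^{\vee})^{\SD}[1]$.

\begin{MainThm} \label{thm:A}
The morphism $\RG(A^{\vee})^{\SD\,\SD} \to \RG(A)^{\SD}[1]$ dual to $\vartheta$ is an isomorphism.
\end{MainThm}

We deduce this from two concrete statements.
Let $\alg{A}$ be the perfect Greenberg transform of $\mathcal{A}$.
It is a proalgebraic group over $k$ with $\alg{A}(k) = A(K)$.

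\begin{MainThm}[\v{S}afarevi\v{c}'s conjecture] \label{thm:B}
If $k$ is algebraically closed, the Tate pairing induces an isomorphism
$\psi_{A} \colon H^{1}(K, A^{\vee}) \to \Ext^{1}(\alg{A}, \Q/\Z)$.
\end{MainThm}

\begin{MainThm}[Grothendieck's conjecture] \label{thm:C}
The pairing $\Phi_{A^{\vee}} \times \Phi_{A} \to \Q/\Z$ is perfect.
\end{MainThm}

Theorems \ref{thm:A} and \ref{thm:C} are Theorems A and C of \cite{Suz14}.
Theorem \ref{thm:B} is due to B\'egueri, Bester and Bertapelle, and in this form to Suzuki.
Only the proofs are new.

\subsection{General picture}
Suppose that $k$ is algebraically closed.
A N\'eron model is defined over a finitely generated subring $R \subset \Order_{K}$,
and $R$ has many maps to the integer rings $\Order_{F}$ of fields $F$ with finite residue field.
Base change along such a map preserves smoothness, group laws and biextensions,
but it can destroy the N\'eron property.

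That property says, however, that no $\Order_{K}$-point of a projective closure of $\mathcal{A}$
meets the boundary. In other words, a certain system of equations has no solution.
By Greenberg's approximation theorem it has none modulo some power of the maximal ideal.
By Chevalley's theorem this is a constructible condition on finitely many digits of the coefficients,
so it is also satisfied by digits from a finite field.
This step needs $k$ algebraically closed and not just separably closed,
in agreement with the counterexamples of \cite{BB00} for imperfect $k$.

Over $F$ we apply one half of the classical local duality theorem.

\begin{Thm}[Tate \cite{Tat58}, Milne \cite{Mil70}] \label{thm:Tate}
Let $A$ be an abelian variety over a complete discrete valuation field $F$ with finite residue field.
If $\xi \in H^{1}(F, A^{\vee})$ satisfies $\xi \cup a = 0$ in $\Br(F)$ for all $a \in A(F)$, then $\xi = 0$.
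\end{Thm}

See also \cite[I, 3.4 and III, 7.8]{Mil06}.
This is the only duality theorem used for Theorem \ref{thm:C}.
Theorem \ref{thm:B} also uses Serre's local class field theory.
Theorem \ref{thm:A} also uses the comparison of Ext groups in \cite{Suz13}, recalled in \eqref{thm:Ext}.

We know of no earlier use of this reduction for the conjecture, but several ingredients are borrowed.
Relating component groups to unramified classes under Tate duality is the idea of \cite{McC86}.
Passing to the residue field by Greenberg's theorem is familiar in the model theory of valued fields;
compare \cite{DS03}.
In \S \ref{sec:Sha}, the description of $\psi_{A}$ by an extension by a torus is Bertapelle's \cite{Ber11}.
The use of isogenies and residues goes back to \cite{AM76}, \cite{Bes78} and \cite{Beg81},
and testing on all perfect extensions of $k$ comes from \cite{Suz13} and \cite{Pep14}.
The formal argument of \S \ref{sec:devissage} is a shortened version of
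the one in \cite[\S 2.4, \S 4.2]{Suz14}.

\subsection{Organization}
We establish the specialization principle in \S \ref{sec:spec} and prove Theorem \ref{thm:C} in \S \ref{sec:Gro}.
A reader interested only in Grothendieck's conjecture can stop there.
Theorem \ref{thm:B} is proved in \S \ref{sec:Sha} and Theorem \ref{thm:A} in \S \ref{sec:end}.

\begin{Notation}
We fix a prime element $\pi$ of $\Order_{K}$. A subscript $x$ denotes the special fiber,
and a superscript $\ur$ the maximal unramified extension.
A \emph{local field} is a complete discrete valuation field with finite residue field.
Group schemes are commutative, and their cohomology is fppf cohomology.

For a complete discrete valuation field $M$ with perfect residue field $\kappa$, the valuation defines
\[
	\inv \colon \Br(M) = H^{2}(\kappa, M^{\ur \times}) \to H^{2}(\kappa, \Z) = H^{1}(\kappa, \Q/\Z).
\]
This map is bijective if $\kappa$ is finite.
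For an abelian variety $A$ over $M$, a point $a \in A(M)$ gives an extension of $A^{\vee}$ by $\Gm$,
whose connecting map on $H^{1}(M, A^{\vee})$ is $\xi \mapsto \xi \cup a$.
The \emph{Tate pairing} is $\langle \xi, a \rangle = \inv(\xi \cup a)$.
We suppress the universal signs in identities between cup products and connecting maps,
as they affect none of the arguments.
\end{Notation}

\section{Specialization to finite residue fields} \label{sec:spec}

In this section $k$ is algebraically closed.

\begin{Prop} \label{prop:nosolution}
Let $R \subset \Order_{K}$ be a finitely generated subring containing $\pi$.
Let $X$ be an affine $R$-scheme of finite type with $X(\Order_{K}) = \emptyset$.
Then there are a local field $F$ and a homomorphism $R \to \Order_{F}$,
sending $\pi$ to a prime element, such that $X(\Order_{F}^{\ur}) = \emptyset$.
\end{Prop}

\begin{proof}
For a perfect field $\kappa$ of characteristic $p$, put $\Lambda(\kappa) = \kappa[[t]]$ and $\varpi = t$
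if $K$ has characteristic $p$. Otherwise put $\Lambda(\kappa) = W(\kappa)$ and $\varpi = p$. In both cases
\[
	\Order_{K} = \Lambda(k)[z]/(e), \qquad e = z^{d} + \varpi (c_{d-1} z^{d-1} + \dots + c_{0}),
\]
where $c_{0}$ is a unit and $z$ corresponds to $\pi$.
By Greenberg's theorem \cite{Gre66}, an $\Order_{K}$-scheme of finite type with points modulo
every power of $\varpi$ has an $\Order_{K}$-point.
So we can fix $n$ with $X(\Order_{K}/\varpi^{n}) = \emptyset$.

The extension $\Lambda(\F_{p}) \subset \Lambda(k)$ has ramification index one
and is separable on residue fields and on fraction fields.
By N\'eron desingularization (\cite[\S 4]{Art69}, \cite[Section 0BJ1]{Stacks}),
$\Lambda(k)$ is therefore a filtered direct limit of smooth $\Lambda(\F_{p})$-algebras $S$.
For $S$ large enough, the $c_{i}$ lift to $S$ with $c_{0}$ a unit,
and $R \to \Order_{K}$ lifts to a homomorphism $R \to S[z]/(e)$ sending $\pi$ to $z$.
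Put $Z = \Spec S$, and let $Y \to Z$ be the Weil restriction of $X \otimes_{R} S[z]/(e)$ to $S$.

Expanding coordinates as power series or Witt vectors (the Greenberg functor)
gives a morphism $Y_{n} \to Z_{n}$ of $\F_{p}$-schemes of finite type such that
\[
	Y_{n}(\kappa) = Y(\Lambda(\kappa)/\varpi^{n}), \qquad Z_{n}(\kappa) = Z(\Lambda(\kappa)/\varpi^{n})
\]
for all perfect $\kappa$. The $\kappa$-points of the fiber over $s \in Z_{n}(\kappa)$ are the points of $X$
with values in $(\Lambda(\kappa)/\varpi^{n})[z]/(e)$, where $S$ acts through $s$.

Consider the point of $Z_{n}(k)$ given by $S \to \Lambda(k)$.
Its fiber has no $k$-point, so it is empty, because $k$ is algebraically closed.
Hence the complement of the image of $Y_{n}$ in $Z_{n}$ is non-empty.
It is constructible by Chevalley's theorem, so it contains a point $s$ with values in a finite field $\F_{q}$.
As $S$ is smooth, $s$ lifts to $S \to \Lambda(\F_{q})$.
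The image of $e$ is an Eisenstein polynomial, so
$\Order_{F} := \Lambda(\F_{q})[z]/(e)$ is the ring of integers of a local field, with prime element $z$.
The fiber over $s$ has no $\overline{\F}_{q}$-point, which says that
$X(\Order_{F}^{\ur}/\varpi^{n}) = \emptyset$.
\end{proof}

The rings $\Order_{K}$, $K$ and $k$ are the filtered direct limits of $R$, $R[1/\pi]$ and $R/\pi R$,
for $R$ as above. Consider a finite collection of schemes of finite type over these three rings,
of morphisms between them and their fibers, and of identities between such morphisms.
By \cite[\S 8, 17.7.8]{EGA}, the collection is defined over some $R$.
We may also retain any of the properties smooth, proper, surjective, open immersion and isomorphism.
In particular, the collection may include group schemes, torsors, extensions, biextensions
and pairs of dual abelian varieties.
A \emph{specialization} of the collection is its base change along a homomorphism $R \to \Order_{F}$
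sending $\pi$ to a prime element, where $F$ is a local field.
We denote specialized objects by the same letters.

\begin{Prop} \label{prop:spec}
Suppose that the collection includes open immersions $\mathcal{U}_{i} \subset \mathcal{P}_{i}$,
with $\mathcal{P}_{i}$ proper over $\Order_{K}$ and $\mathcal{U}_{i}(\Order_{K}) = \mathcal{P}_{i}(K)$.
Then it has a specialization in which
$\mathcal{U}_{i}(\Order_{F}^{\ur}) = \mathcal{P}_{i}(F^{\ur})$ for all $i$.
\end{Prop}

\begin{proof}
Define the collection over $R$, and cover each $\mathcal{P}_{i}$ by finitely many affine opens $\Spec B$.
Let $f_{1}, \dots, f_{r} \in B$ cut out the complement of $\mathcal{U}_{i}$ in $\Spec B$.
Let $X$ be the disjoint union of all the schemes
\[
	\Spec B[u_{1}, \dots, u_{r}]/(\pi u_{1} - f_{1}, \dots, \pi u_{r} - f_{r}).
\]
Let $V$ be a discrete valuation ring over $R$ with prime element $\pi$.
Then $X(V) \neq \emptyset$ if and only if some $V$-point of some $\mathcal{P}_{i}$
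sends the closed point outside $\mathcal{U}_{i}$.
So $X(V) = \emptyset$ if and only if $\mathcal{U}_{i}(V) = \mathcal{P}_{i}(V)$ for all $i$.
By properness, $\mathcal{P}_{i}(V) = \mathcal{P}_{i}(V[1/\pi])$. Now apply \eqref{prop:nosolution}.
\end{proof}

\section{Grothendieck's conjecture} \label{sec:Gro}

\begin{proof}[Proof of Theorem \ref{thm:C}]
N\'eron models and the pairing commute with passage to the completion of $K^{\ur}$,
so we may assume that $k$ is algebraically closed.
Let $C \subset \Phi_{A^{\vee}}$ be the subgroup orthogonal to $\Phi_{A}$.
Both component groups are finite and the roles of $A$ and $A^{\vee}$ can be exchanged,
so it suffices to show that $C = 0$.

Let $\rho \colon \mathcal{A}^{\vee}_{x} \to \Phi_{A^{\vee}}$ be the projection.
Let $\mathcal{G} \subset \mathcal{A}^{\vee}$ be the open subgroup scheme with generic fiber $A^{\vee}$
and special fiber $\rho^{-1}(C)$.
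The obstruction vanishes on $C \times \Phi_{A}$, so the Poincar\'e biextension extends to
a biextension $\mathcal{W}$ of $(\mathcal{G}, \mathcal{A})$ by $\Gm$
(\cite[VIII, 7.1]{Gro72}, \cite[III, App.\ C]{Mil06}).

N\'eron models are quasi-projective \cite[6.4/1]{BLR90}.
Apply \eqref{prop:spec} to $\mathcal{A}$ and $\mathcal{A}^{\vee}$ inside projective closures,
together with $\mathcal{G}$, $\mathcal{W}$ and $\rho$.
We obtain a local field $F$ with residue field $\F_{q}$, dual abelian varieties $A$ and $A^{\vee}$ over $F$,
and smooth group models $\mathcal{A}$ and $\mathcal{G} \subset \mathcal{A}^{\vee}$ of them over $\Order_{F}$,
with the following properties.
\begin{enumerate}
\item[(a)] $\mathcal{A}(\Order_{F}^{\ur}) = A(F^{\ur})$ and
	$\mathcal{A}^{\vee}(\Order_{F}^{\ur}) = A^{\vee}(F^{\ur})$.
\item[(b)] The Poincar\'e biextension extends to a biextension $\mathcal{W}$ of
	$(\mathcal{G}, \mathcal{A})$ by $\Gm$.
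\item[(c)] There is a homomorphism $\rho$ from $\mathcal{A}^{\vee}_{x}$ to the original group
	$\Phi_{A^{\vee}}$, constant over $\F_{q}$, which maps $\mathcal{G}_{x}$ onto $C$.
\end{enumerate}

Consider the commutative diagram
\[
\begin{CD}
	H^{1}(\Order_{F}, \mathcal{G}) @>{i}>> H^{1}(\Order_{F}, \mathcal{A}^{\vee}) @>{j}>> H^{1}(F, A^{\vee}) \\
	@V{\rho}VV @VV{\rho}V @. \\
	H^{1}(\F_{q}, C) @>>> H^{1}(\F_{q}, \Phi_{A^{\vee}}). @.
\end{CD}
\]
Evaluation at Frobenius identifies the bottom arrow with the inclusion $C \subset \Phi_{A^{\vee}}$.

\emph{The left vertical arrow is surjective.}
Since $\mathcal{G}$ is smooth, $H^{1}(\Order_{F}, \mathcal{G}) = H^{1}(\F_{q}, \mathcal{G}_{x})$
\cite[Thm.\ 11.7]{Gro68}. By (c), $\mathcal{G}(\overline{\F}_{q}) \to C$ is surjective.
Its kernel is torsion, and $H^{2}(\F_{q}, \;\cdot\;)$ vanishes on torsion modules.

\emph{The map $j$ is injective.}
By (a), it is the inflation map from $H^{1}(F^{\ur}/F, A^{\vee}(F^{\ur}))$.

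\emph{The composite $ji$ is zero.}
Let $\xi \in H^{1}(\Order_{F}, \mathcal{G})$ and $a \in A(F)$. By (a), $a$ lies in $\mathcal{A}(\Order_{F})$.
Restricting $\mathcal{W}$ to $\mathcal{G} \times \{a\}$ gives an extension of $\mathcal{G}$ by $\Gm$
over $\Order_{F}$. Its connecting map sends $\xi$ to an element of $\Br(\Order_{F}) = 0$,
whose image in $\Br(F)$ is $ji(\xi) \cup a$ by (b). Hence $ji(\xi) = 0$ by \eqref{thm:Tate}.

It follows that $i = 0$. So the inclusion $C \subset \Phi_{A^{\vee}}$ is the zero map, and $C = 0$.
\end{proof}

\section{\v{S}afarevi\v{c}'s conjecture} \label{sec:Sha}

In this section $k$ is algebraically closed, $k'$ runs through the perfect fields over $k$,
and $K' = \alg{K}(k')$.

\subsection{Formulation}
We recall some facts from \cite{Ser60}.
Proalgebraic groups over $k$ form an abelian category, in which exactness can be tested on $k$-points.
Write $G^{0}$ for the identity component, and put
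\[
	G^{*} = \Ext^{1}(G, \Q/\Z) := \varinjlim_{m} \Ext^{1}(G, \tfrac{1}{m}\Z/\Z).
\]
We have $G^{*} = (G^{0})^{*}$, and the functor $G \mapsto G^{*}$ takes filtered inverse limits to direct limits.
Pulling back the Artin--Schreier isogeny $\wp$ by scalars gives an isomorphism $k \cong \Ga^{*}$.
The higher Ext groups with values in $\Q/\Z$ vanish \cite[\S 10, Thm.\ 2]{Ser60}.
So an exact sequence $0 \to G_{1} \to G_{2} \to G_{3} \to 0$ gives an exact sequence
\begin{equation} \label{eq:les}
	\Hom(\pi_{0} G_{2}, \Q/\Z) \to \Hom(\pi_{0} G_{1}, \Q/\Z) \to G_{3}^{*} \to G_{2}^{*} \to G_{1}^{*} \to 0 .
\end{equation}
In particular, for any morphism $h \colon G \to V$ and any $\chi \in G^{*}$,
\begin{equation} \label{eq:factor}
	\chi|_{(\Ker h)^{0}} = 0 \quad \Longrightarrow \quad \chi \in h^{*}(V^{*}).
\end{equation}

A class $\chi \in G^{*}$ has a \emph{value} $\chi(a) \in H^{1}(k', \Q/\Z)$ at each $a \in G(k')$,
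namely the fiber of the extension over $a$.
The values at the points of $G^{0}$ determine $\chi$.
Indeed, if $\chi$ has order $m$, then $\chi|_{G^{0}}$ comes from a connected, hence irreducible,
extension by $\Z/m\Z$. So its value at the generic point of $G^{0}$ has order $m$.

Let $E$ be a smooth $K$-group with a N\'eron model $\mathcal{E}$ of finite type.
We write $\alg{E}$ for the perfect Greenberg transform of $\mathcal{E}$ \cite[III, \S 4]{Mil06}.
It is an extension of the perfection of $\mathcal{E}_{x}$ by the limit of a surjective tower of connected
unipotent groups. Thus $\pi_{0}(\alg{E}) = \pi_{0}(\mathcal{E}_{x})$.
We have $\alg{E}(k') = E(K')$, since N\'eron models commute with the extension $K'/K$ \cite[\S 7.2]{BLR90}.

Next we compute the Tate pairing. For the moment, let $A$ be defined over any complete discrete valuation field
$M$ with perfect residue field. Let $L/M$ be a totally ramified Galois extension, with group $\Delta$ of order $d$.
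Let $\xi \colon \Delta \to A^{\vee}(L)$ be a cocycle.
If $I \subset \Z[\Delta]$ is the augmentation ideal, then $\sigma - 1 \mapsto \xi(\sigma)$
is a homomorphism $I \to A^{\vee}$ over $M$.
Pulling back the Poincar\'e biextension along it gives an extension
\begin{equation} \label{eq:E}
	0 \to T \to E \to A \to 0, \qquad T = (\Res_{L/M} \Gm)/\Gm ,
\end{equation}
where $T$ is the torus with character group $I$.
The valuation, normalized on $M$, induces
\[
	v \colon T(M^{\ur}) = L^{\ur \times}/M^{\ur \times} \to \tfrac{1}{d}\Z/\Z .
\]
Since $H^{1}(M^{\ur}, T) \subset \Br(M^{\ur}) = 0$, every $a \in A(M)$ has a lift $e \in E(M^{\ur})$.

\begin{Lem} \label{lem:formula}
The character $\langle \xi, a \rangle$ of $\Gal(M^{\ur}/M)$ is $\gamma \mapsto v(\gamma e - e)$.
\end{Lem}

\begin{proof}
The class of $\xi$ is the image of the class $\tau \in H^{1}(M, I)$ of $0 \to I \to \Z[\Delta] \to \Z \to 0$.
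Hence $\xi \cup a = \tau \cup \partial a$, where $\partial a \in H^{1}(M, T)$ is the class of
$\gamma \mapsto \gamma e - e$. Cup product with $\tau$ is the connecting map of the Cartier dual sequence
$0 \to \Gm \to \Res_{L/M} \Gm \to T \to 0$.
This sequence is exact on $M^{\ur}$-points, and the valuation maps it to $0 \to \Z \to \Q \to \Q/\Z \to 0$.
\end{proof}

\begin{Prop} \label{prop:psi}
There is a unique homomorphism $\psi_{A} \colon H^{1}(K, A^{\vee}) \to \alg{A}^{*}$ such that
$\psi_{A}(\xi)(a) = \langle \xi, a \rangle$ for all $k'$ and all $a \in A(K')$. It is functorial in $A$.
\end{Prop}

\begin{proof}
Uniqueness, additivity and functoriality hold because classes are determined by their values.
For existence, represent $\xi$ by a cocycle on some $\Gal(L/K)$ and form \eqref{eq:E} with $M = K$.
The torus $T$ is anisotropic, so $T$ and $E$ have N\'eron models of finite type \cite[10.2/1]{BLR90}.
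The sequence $0 \to \alg{T} \to \alg{E} \to \alg{A} \to 0$ is exact, since $H^{1}(K, T) = 0$.
The units of $\Order_{L}$ form a connected group whose image in $\alg{T}$ is the kernel of $v$.
So $v$ identifies $\pi_{0}(\alg{T})$ with $\frac{1}{d}\Z/\Z$.
Let $\psi_{A}(\xi)$ be the pushout of $\alg{E}$ along $v$. It has the required values by \eqref{lem:formula}.
\end{proof}

\subsection{Injectivity}

\begin{Prop} \label{prop:inj}
The map $\psi_{A}$ is injective.
\end{Prop}

\begin{proof}
Suppose that $\xi \neq 0$ and $\psi_{A}(\xi) = 0$. Keep the notation of the last proof.
Let $\mathcal{E}$ be the N\'eron model of $E$ and $\pi_{L}$ a prime element of $L$.
The N\'eron property gives a section $\pi_{L} \in \mathcal{E}(\Order_{K})$ and a homomorphism
$\iota \colon \Res_{\Order_{L}/\Order_{K}} \Gm \to \mathcal{E}$.
By \eqref{eq:les}, $v$ extends to $\pi_{0}(\alg{E})$.
So for some $m$ there is a homomorphism
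\begin{equation} \label{eq:rho}
	\rho \colon \mathcal{E}_{x} \to \tfrac{1}{m}\Z/\Z
	\quad \text{with} \quad \rho \circ \iota_{x} = 0, \quad \rho(\pi_{L}) = 1/d .
\end{equation}

We choose two pairs for \eqref{prop:spec}.
Let $\mathbb{P}$ be the projective space of lines in the $K$-vector space $L$.
It contains $T$ as an open orbit, and $T(K) = \mathbb{P}(K)$.
The contracted product $\overline{E} = E \times^{T} \mathbb{P}$ is a Severi--Brauer scheme over $A$
containing $E$ as an open subscheme. Since $E(K) \to A(K)$ is surjective, $E(K) = \overline{E}(K)$.
Glue $\mathcal{E}$ and $\overline{E}$ along $E$. The result is separated and of finite type over $\Order_{K}$,
so by Nagata's theorem it is open and dense in a proper $\Order_{K}$-scheme $\mathcal{P}$.
Then $\mathcal{E}(\Order_{K}) = \mathcal{P}(K)$, and $\mathcal{E} \subset \mathcal{P}$ is the first pair.
The second is $\emptyset \subset \mathcal{X}$, where $\mathcal{X}$ is a proper model of the torsor defined by $\xi$.
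This is allowed because $\xi \neq 0$ means $\mathcal{X}(K) = \emptyset$.

Add to the collection $A$, $A^{\vee}$ and their biextension, the Eisenstein equation of $\pi_{L}$,
the $\Delta$-torsor $\Spec L$, the cocycle, $\iota$, the section $\pi_{L}$ and \eqref{eq:rho}.
The formation of $E$ and of the torsor from the cocycle commutes with base change.
So \eqref{prop:spec} gives the situation of \eqref{lem:formula} over a local field $F$,
with $\xi \neq 0$ in $H^{1}(F, A^{\vee})$ and $\mathcal{E}(\Order_{F}^{\ur}) = E(F^{\ur})$.

Now $\rho$ defines a Galois-invariant homomorphism $E(F^{\ur}) \to \Q/\Z$.
By \eqref{eq:rho} it agrees with $v$ on $T(F^{\ur})$, which is generated by $\pi_{L}$ and units.
For $a \in A(F)$ with lift $e$, we get
\[
	\langle \xi, a \rangle(\gamma) = v(\gamma e - e) = \rho(\gamma e) - \rho(e) = 0 .
\]
This contradicts \eqref{thm:Tate}.
\end{proof}

\subsection{Surjectivity}
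Call a finite group scheme over a field \emph{elementary} if it is $\mu_{l}$ for a prime $l$,
or if the field has characteristic $p$ and it is $\alpha_{p}$ or $\Z/p\Z$.

\begin{Lem} \label{lem:elementary}
Let $M$ be $K$ or $K'^{\,\ur}$, and let $N$ be a finite group scheme of $l$-power order over $M$.
Over some separable extension of degree prime to $l$, the group $N$ is a successive extension of elementary groups.
For $n \ge 2$ we have $H^{n}(M, N) = 0$, and $H^{n}(M, B) = 0$ for every abelian variety $B$ over $M$.
\end{Lem}

\begin{proof}
The group $N$ is built from an \'etale group, a multiplicative group and copies of $\alpha_{p}$
\cite[IV, \S 3]{DG70}. Take a finite Galois extension that splits the first two and contains
the $l$-th roots of unity. The fixed field of an $l$-Sylow subgroup has the required property,
since simple $\F_{l}$-representations of an $l$-group are trivial.

By restriction and corestriction, the vanishing for $N$ reduces to elementary groups.
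For these it follows from the vanishing of the higher cohomology of $\Ga$ and $\Gm$
over finite extensions of $M$ \cite[X, \S 7]{Ser79}.
Finally, $H^{n}(M, B)$ is torsion, and its $m$-torsion is a quotient of $H^{n}(M, B[m])$.
\end{proof}

\begin{Lem} \label{lem:Weil}
Let $G$ be a connected proalgebraic group. Any family of homomorphisms $h \colon G(k') \to k'$,
natural in $k'$, comes from a morphism $G \to \Ga$.
\end{Lem}

\begin{proof}
The value of $h$ at the generic point is a rational function $\varphi$ on a finite-dimensional quotient of $G$.
By naturality, $h$ and $\varphi$ agree at all points that are generic over $k$.
Hence $\varphi$ is generically additive, so it is a homomorphism \cite[V, no.\ 5, Lem.\ 6]{Ser88}.
After extending $k'$, every point is a difference of two generic points. Thus $h = \varphi$.
\end{proof}

We use three classical facts about symbols.
Let $\alg{U}$ be the proalgebraic group of units of $\Order_{K}$.
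Serre's local class field theory (\cite{Ser61}; in this form, \cite[Thm.\ 2.6.1]{Suz13}) says that
every element of $\alg{U}^{*}$ killed by $l$ has the values
\begin{equation} \label{eq:Serre}
	u \mapsto \inv(g \cup u) \quad \text{for some } g \in H^{1}(K, \Z/l\Z).
\end{equation}
If $K' = k'((t))$, then the following hold in $k'/\wp k' = H^{1}(k', \Z/p\Z)$:
\begin{align}
	\inv(g \cup y) &= \res(y \, dg/g) && \text{for } g \in H^{1}(K', \mu_{p}),\ y \in H^{1}(K', \Z/p\Z),
		\label{eq:Schmid} \\
	\inv(g \cup y) &= \res(g \, dy) && \text{for } g, y \in H^{1}(K', \alpha_{p}). \label{eq:alpha}
\end{align}
Here classes are represented by elements of $K'^{\times}$ or $K'$ as usual.
The first formula is Schmid's \cite[XIV, \S 5]{Ser79}.
For the second, $g \cup y$ is the class of the smash product of the two torsors \cite{GH69}.
This algebra has generators $u, w$ with $u^{p} = y$, $w^{p} = g$ and $wu - uw = 1$.
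The element $z = uw$ satisfies $z^{p} - z = yg$ and $zu = u(z+1)$.
So for $y \neq 0$ the algebra is cyclic, and \eqref{eq:Schmid} gives the invariant $\res(yg \, dy/y)$.

\begin{Prop} \label{prop:isogeny}
Let $f \colon B \to A$ be an isogeny with elementary kernel $N$, and let $\chi \in \alg{A}^{*}$.
If $f^{*}\chi$ is in the image of $\psi_{B}$, then $\chi$ is in the image of $\psi_{A}$.
\end{Prop}

\begin{proof}
The kernel of the dual isogeny is the Cartier dual $N^{\CDual}$.
By \eqref{lem:elementary}, $H^{1}(K, A^{\vee}) \to H^{1}(K, B^{\vee})$ is surjective.
So we may assume that $f^{*}\chi = 0$.
Let $\delta \colon A(K') \to H^{1}(K', N)$ be the connecting map.
The image of $g \in H^{1}(K, N^{\CDual})$ in $H^{1}(K, A^{\vee})$ is sent by $\psi_{A}$
to the class $\chi_{g}$ with values
\[
	\chi_{g}(a) = \inv(g \cup \delta a).
\]
We find $g$ such that $\chi$ and $\chi_{g}$ have the same values on $\alg{A}^{0}$.

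\emph{The case $N = \mu_{l}$.}
Put $E = (B \times \Gm)/\mu_{l}$. The projection $q \colon E \to A$ has kernel $\Gm$,
and the map $\lambda \colon E \to \Gm$, $(b, z) \mapsto z^{l}$, has kernel $B$.
For $e \in E(K')$, the Kummer class of $\lambda(e)$ is $\delta(qe)$.
Let $\mathcal{E}^{0}$ be the identity component of the N\'eron lft-model of $E$,
and $\alg{E}^{0}$ its perfect Greenberg transform.
The sequence $0 \to \Gm \to \mathcal{E}^{0} \to \mathcal{A}^{0} \to 0$ is exact \cite[III, App.\ C]{Mil06}.
Hence $0 \to \alg{U} \to \alg{E}^{0} \to \alg{A}^{0} \to 0$ is exact on $k'$-points.

The kernel of $\lambda \colon \alg{E}^{0} \to \alg{U}$ has identity component $\alg{B}^{0}$,
on which $q^{*}\chi$ vanishes. By \eqref{eq:factor}, $q^{*}\chi = \lambda^{*}\chi'$ for some $\chi' \in \alg{U}^{*}$.
Restricting to $\Ker q = \alg{U}$ gives $l\chi' = 0$. Take $g$ for $\chi'$ as in \eqref{eq:Serre}.
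Then $\chi(qe) = \chi'(\lambda e) = \chi_{g}(qe)$ for all $e \in \alg{E}^{0}(k')$.

\emph{The case $N = \alpha_{p}$.}
Write $K = k((t))$. The differential $d$ is injective on $H^{1}(K', N) = K'/K'^{p}$.
Write $d(\delta a) = \sum_{i} h_{i}(a) t^{i} dt$.
By \eqref{lem:Weil}, each $h_{i}$ is a morphism $\alg{A}^{0} \to \Ga$.
The kernel of $h = (h_{i}) \colon \alg{A}^{0} \to \prod_{i} \Ga$ is $\alg{A}^{0} \cap f\alg{B}$.
Since $f$ is injective on points, the identity component of this kernel is isomorphic to $\alg{B}^{0}$
via $f$, and $\chi$ vanishes on it. By \eqref{eq:factor}, there are $c_{i} \in k$, almost all zero, with
\[
	\chi(a) = \sum_{i} c_{i} h_{i}(a) = \res(g \, d(\delta a)), \qquad g = \sum_{i} c_{i} t^{-i-1} .
\]
So $\chi = \chi_{g}$ by \eqref{eq:alpha}.

\emph{The case $N = \Z/p\Z$ with $K = k((t))$.}
The class $\delta a \in K'/\wp K'$ can be written uniquely as a finite sum
\[
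	h_{0}(a) + \sum_{i > 0,\ p \nmid i} h_{i}(a) t^{-i}, \qquad h_{0}(a) \in k'/\wp k', \quad h_{i}(a) \in k' .
\]
By \eqref{lem:Weil}, the $h_{i}$ with $i>0$ define a morphism $h \colon \alg{A}^{0} \to \prod_{i} \Ga$.
Its kernel is again $\alg{A}^{0} \cap f\alg{B}$.
By \eqref{eq:les}, $\chi|_{f\alg{B}}$ is a multiple of the class of
$0 \to \Z/p\Z \to \alg{B} \to f\alg{B} \to 0$.
The value of this class at $a$ is $\delta a = h_{0}(a)$, which is $\chi_{t}(a)$ by \eqref{eq:Schmid}.
After subtracting a multiple of $\chi_{t}$, we may therefore assume that $\chi|_{f\alg{B}} = 0$.

Then \eqref{eq:factor} gives $\chi(a) = \sum_{i>0} c_{i} h_{i}(a)$ with $c_{i} \in k$.
Let $g = \prod_{i>0,\ p \nmid i} (1 - b_{i} t^{i})$.
For $p \nmid i$, the coefficient of $t^{i} \, dt/t$ in $dg/g$ is $-i b_{i}$ plus a polynomial in the $b_{j}$ with $j<i$.
So we can choose the $b_{i} \in k$ successively to make this coefficient $c_{i}$.
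Then $\chi = \chi_{g}$ by \eqref{eq:Schmid}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:B}]
By \eqref{prop:inj}, it remains to show that any $\chi \in \alg{A}^{*}$ of $l$-power order
is in the image of $\psi_{A}$. Choose a finite separable extension $L/K$ over which
$A[l]$ is a successive extension of elementary groups.
The group $\alg{A}$ embeds in the corresponding group $\alg{A}_{L}$ for $A$ over $L$.
By \eqref{eq:les}, $\chi$ extends to a class $\chi_{L} \in \alg{A}_{L}^{*}$ of $l$-power order.
If $\chi_{L} = \psi_{A_{L}}(\eta)$, then $\chi = \psi_{A}(\Cor \eta)$.
This follows from the projection formula and the identity $\inv \circ \Cor = \inv$
for totally ramified extensions.
So we may assume that $L = K$. If $l^{r}\chi = 0$, factor multiplication by $l^{r}$ on $A$
into isogenies with elementary kernels, and apply \eqref{prop:isogeny} to each in turn.
\end{proof}

\section{End of proof: the duality theorem} \label{sec:end}

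Theorem \ref{thm:A} can be checked on the pro-\'etale covering $\overline{k}$ of $k$,
where it becomes the same statement over $\alg{K}(\overline{k})$.
So we again assume that $k$ is algebraically closed. Now $k'$ denotes any ind-rational $k$-algebra.
We put $DC = C^{\SD}[1]$ and write $\ev \colon C \to DDC$ for the evaluation morphism.
We must show that $D\vartheta$ is an isomorphism.

\subsection{Reduction to algebraically closed fields}
Let $\kappa$ be a residue field of $k'$, with algebraic closure $\overline{\kappa}$.
Let $k''$ run through the \'etale $k'$-algebras equipped with a $k'$-homomorphism to $\overline{\kappa}$.
Every element of $k''$ is a unit times an idempotent, so $\varinjlim k'' = \overline{\kappa}$.
The groups $\varinjlim P(k'')$ are the \emph{stalks} of a presheaf $P$.
Call $P$ \emph{pointwise} if $\varinjlim P(k'') \to P(\overline{\kappa})$ is always bijective.
A morphism of pointwise presheaves that is bijective on algebraically closed fields
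becomes an isomorphism after \'etale, hence after pro-\'etale, sheafification.

\begin{Thm}[{\cite[Thm.\ 2.1.5 and the remark following it]{Suz13}}] \label{thm:Ext}
Let $G$ be an affine proalgebraic group or the perfection of an abelian variety over $k$.
Compute $\Ext_{k'}$ in the category of \'etale sheaves on ind-rational $k$-algebras over $k'$.
Then the presheaf $k' \mapsto \Ext_{k'}^{n+1}(G, \Z)$ commutes with filtered direct limits.
Its value at a field $k'$ is the group $\varinjlim_{m} \Ext^{n}(G_{k'}, \frac{1}{m}\Z/\Z)$
computed in proalgebraic groups.
\end{Thm}

By the five lemma, the same holds for $\alg{A}$ and the other extensions of such groups used below.
The Ext groups do not change in the pro-\'etale topology, because $G$ is a pro-\'etale sheaf
and $\Z$ has the same cohomology in both topologies \cite[Cor.\ 5.1.6]{BS15}.
So $H^{n}(DG)$ is the sheafification of a pointwise torsion presheaf.
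Its values at an algebraically closed field $k'$ are
$\Hom(\pi_{0}G, \Q/\Z)$ for $n = 0$, $(G_{k'})^{*}$ for $n = 1$, and zero otherwise.

\begin{Prop} \label{prop:stalks} \leavevmode
\begin{enumerate}
\item[(a)] For $n \ge 1$, the presheaf $k' \mapsto H^{n}(\alg{K}(k'), A)$ is pointwise.
	For $n \ge 2$, its stalks vanish.
\item[(b)] Let $E$ be $A$ or an extension of $A$ by $\Gm$, with N\'eron lft-model $\mathcal{E}$.
	Then $\mathcal{E}(\alg{O}(k')) \to E(\alg{K}(k'))$ is bijective on stalks.
\end{enumerate}
\end{Prop}

\begin{proof}
Put $S^{+} = \varinjlim \alg{O}(k'')$, $S = S^{+}[1/\pi]$ and $M = \alg{K}(\kappa)^{\ur}$.
We first show that $S$ is a henselian local ring with residue field $M$,
by the argument used for the local rings of adic spaces.
Each $\alg{O}(k'')$ is $\pi$-adically complete, has no $\pi$-torsion, and reduces to $k''$ modulo $\pi$.
So $S^{+}$ is henselian local with maximal ideal $\pi S^{+}$.
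It surjects onto $\Order_{M}$. The kernel $J$ lies in $\pi S^{+}$,
and $J = \pi J$ because $\Order_{M}$ has no $\pi$-torsion.
Thus $J$ is also an ideal of $S$, we have $S/J = M$, and $S^{+}$ is the preimage of $\Order_{M}$ in $S$.
The pair $(S^{+}, J)$ is henselian, and this property depends only on the non-unital ring $J$
(by Gabber's criterion \cite[Tag 09XI]{Stacks}). So $(S, J)$ is henselian, as claimed.

(a) The stalk is $H^{n}(S, A)$, which equals $H^{n}(M, A)$ since $A$ is smooth \cite[Thm.\ 11.7]{Gro68}.
We compare it with the cohomology of the completion $\hat{M} = \alg{K}(\overline{\kappa})$.
For $n \ge 2$, both groups vanish by \eqref{lem:elementary}.
For $n = 1$, recall that the $M$-points of a smooth $M$-variety are dense in its $\hat{M}$-points
\cite[\S 3.6]{BLR90}. Applied to torsors, this gives injectivity.
Any class over $\hat{M}$ is split by a finite separable extension $L$ of $M$.
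It therefore comes from an $\hat{M}$-point of $Q = (\Res_{L/M} A)/A$.
The image of $(\Res_{L/M} A)(\hat{M})$ in $Q(\hat{M})$ is open by smoothness,
so the point can be chosen in $Q(M)$. This gives surjectivity.

(b) The map $\mathcal{E}(S^{+}) \to E(S)$ is injective since $\mathcal{E}$ is separated.
Let $e \in E(S)$. Its image in $E(M)$ extends to an $\Order_{M}$-point of $\mathcal{E}$ \cite[10.1/3]{BLR90},
which lies in some affine open. As $S$ is local, $e$ lies in the same affine open.
Its coordinates reduce to elements of $\Order_{M}$, so they belong to $S^{+}$.
\end{proof}

We also have $\mathcal{A}(\alg{O}(k')) = \varprojlim_{n} \mathcal{A}(\alg{O}(k')/\pi^{n}) = \alg{A}(k')$.
The first equality reduces to the affine case, since open covers of $\Spec k'$ are refined by disjoint ones.
Hence $\RG(A)$ has cohomology $\alg{A}$ in degree $0$, a sheaf $\alg{H}^{1}(A)$ in degree $1$, and no other.

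\subsection{D\'evissage} \label{sec:devissage}
Let $\alg{A}^{\vee}$ be the perfect Greenberg transform of $\mathcal{A}^{\vee}$.
Restricting \eqref{eq:pairing} along $\alg{A} \to \RG(A)$ gives a morphism
$\beta_{A} \colon \RG(A^{\vee}) \to D\alg{A}$.

\begin{Prop} \label{prop:triangle}
The map $H^{1}(\beta_{A})$ is an isomorphism, and $H^{0}(\beta_{A})$ is surjective with kernel
$(\alg{A}^{\vee})^{0}$. Hence there is a distinguished triangle
\[
	(\alg{A}^{\vee})^{0} \to \RG(A^{\vee}) \xrightarrow{\beta_{A}} D\alg{A} .
\]
\end{Prop}

\begin{proof}
The map $H^{n}(\beta_{A})$ is the sheafification of
$H^{n}(\alg{K}(k'), A^{\vee}) \to \Ext^{n+1}_{k'}(\alg{A}, \Z)$.
For $n = 1$, both presheaves are pointwise. For $n = 0$, the target sheaf is the constant sheaf
$\Hom(\Phi_{A}, \Q/\Z)$. In both cases it suffices to identify the map when $k'$ is an algebraically closed field.
Replacing $K$ by $\alg{K}(k')$, we may take $k' = k$.

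Let $n = 1$. The image of $\xi$, pulled back along a point $a$ of $\alg{A}$ with values in a perfect field,
is by definition the trace of $\xi \cup a$. This is $\langle \xi, a \rangle$.
So the map is $\psi_{A}$ by \eqref{prop:psi}, and it is bijective by Theorem \ref{thm:B}.

Let $n = 0$. A point $b \in A^{\vee}(K)$ defines an extension $E$ of $A$ by $\Gm$.
The image of $b$ is the pushout of $0 \to \alg{K}^{\times} \to H^{0}\RG(E) \to \alg{A} \to 0$ along the valuation.
By \eqref{prop:stalks} (b), reduction maps this sequence to the sequence of component groups
$0 \to \Z \to \Phi_{E} \to \Phi_{A} \to 0$.
The class of the latter in $\Ext^{1}(\Phi_{A}, \Z) = \Hom(\Phi_{A}, \Q/\Z)$ is Grothendieck's pairing with $b$
(\cite[III, App.\ C]{Mil06}, \cite{Bos97}). Now apply Theorem \ref{thm:C}.
\end{proof}

\begin{Prop} \label{prop:bidual}
The morphism $D(\ev) \colon DDD\alg{A} \to D\alg{A}$ is an isomorphism.
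\end{Prop}

\begin{proof}
The complexes with this property form a triangulated subcategory $\mathcal{T}$.
It contains every $C$ with $DC = 0$, and every $C$ that is \emph{reflexive}, meaning that $\ev$ is an isomorphism.

Finite constant groups are reflexive. Multiplication and the Artin--Schreier class give a symmetric pairing
$\Ga \otimes^{L} \Ga \to \Ga \to \Z/p\Z[1] \to \Z[2]$.
By \eqref{thm:Ext} and the description of $\Ga^{*}$, it induces an isomorphism $\Ga \cong (D\Ga)[1]$.
By symmetry, $\Ga$ is then reflexive. So is every finite-dimensional unipotent group.

Let $P = \varprojlim P_{n}$ be the limit of a surjective tower of finite or unipotent groups.
By \eqref{thm:Ext}, $DP$ is the homotopy colimit of the $DP_{n}$.
So $DDP = R\varprojlim DDP_{n} = R\varprojlim P_{n}$.
A countable composite of faithfully flat ind-\'etale maps is again such a map, so our topos is replete.
Therefore $R\varprojlim P_{n} = P$ \cite[Prop.\ 3.1.10]{BS15}, and $P$ is reflexive.

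Let $G$ be the perfection of a semi-abelian variety.
The limit of the sequences $0 \to G[n!] \to G \to G \to 0$ is, by repleteness, an exact sequence
$0 \to P \to \tilde{G} \to G \to 0$. Here $P$ is as above and $\tilde{G}$ is uniquely divisible.
The cohomology sheaves of $D\tilde{G}$ are uniquely divisible.
They are also torsion, as those of $DP$ and $DG$ are. So $D\tilde{G} = 0$, and $G \in \mathcal{T}$.

By Chevalley's structure theorem, $\alg{A}$ is a successive extension of groups of these kinds.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:A}]
Dualize the triangle of \eqref{prop:triangle}, and consider the diagram
\[
\begin{CD}
	\alg{A} @>>> \RG(A) @>>> \alg{H}^{1}(A)[-1] \\
	@V{\ev}VV @V{\vartheta}VV @VV{w}V \\
	DD\alg{A} @>{D\beta_{A}}>> D\RG(A^{\vee}) @>>> D((\alg{A}^{\vee})^{0}).
\end{CD}
\]
The left square commutes, since both composites correspond to the restriction of \eqref{eq:pairing}
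to $\RG(A^{\vee}) \otimes^{L} \alg{A}$. Choose $w$ completing it to a morphism of triangles.

The source and target of $w$ are concentrated in degree $1$.
By the right square, $H^{1}(w)$ is $H^{1}(\beta_{A^{\vee}})$ followed by the restriction isomorphism
$H^{1}(D\alg{A}^{\vee}) \to H^{1}(D((\alg{A}^{\vee})^{0}))$.
So $w$ is an isomorphism, by \eqref{prop:triangle} for $A^{\vee}$.
Now apply $D$ to the diagram. Both $Dw$ and, by \eqref{prop:bidual}, $D(\ev)$ are isomorphisms.
Hence so is $D\vartheta$.
\end{proof}

\end{document}
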